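\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\usepackage{tikz}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Perles' conjecture]
{A Counterexample to Perles' Conjecture\\ from Two Pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perles conjectured that the facets of a simple $d$-polytope can be
recognized in its graph as the induced $(d-1)$-regular subgraphs that are
connected and have a connected complement. Haase and Ziegler disproved this
for all $d\ge4$, even for $(d-1)$-connected subgraphs.

We give a short proof of their theorem that needs neither topology nor a
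computer. We draw twenty disjoint polygons in the boundary of a product of
two pentagons, truncate fifteen edges, and split the facets along the
polygons. The vertices of the polygons then induce the required subgraph.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be a simple $d$-polytope with graph $G(P)$. The vertices of a facet
induce a connected $(d-1)$-regular subgraph, and this subgraph is
\emph{non-separating}: after deleting its vertices we are left with a
connected graph. Perles \cite{Perles} asked about the converse:

{\it If an induced subgraph of $G(P)$ has these three properties, must it
come from a facet?}

The question belongs to the theory of reconstruction. By Blind \& Mani
\cite{BM} and Kalai \cite{K}, the graph of a simple polytope determines its
facets, and a positive answer would have given a very easy test for them.
(A polynomial reconstruction algorithm was later found by
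Friedman~\cite{F}.)

Haase \& Ziegler \cite{HZ} proved that the answer is negative for $d\ge4$.
They embed a variant of Bing's house into a triangulated pile of cubes, color
its vertices, perform three rounds of stellar subdivisions, and attach
partial vertex stars. A separate argument in three steps shows that the
resulting subgraph is $3$-connected. Witte's explicit model of their example
has $529$ facets and $2592$ vertices (see \cite[Sect.~1]{D}). Doolittle
\cite{D} found a counterexample with only $12$ facets and $38$ vertices, in
which the subgraph is even planar. Its dual is given as the convex hull of
twelve points in $\R^4$ that were found by a numerical search, and it is
verified by computer.

Here we present an example for which the whole verification, including the
existence of the polytope, is easily done by hand. The idea is to draw
disjoint polygons across the facets of a simple $4$-polytope so that each
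edge is crossed twice or not at all. Their vertices then automatically induce
a $3$-regular subgraph, whose complement consists of the uncrossed edges
(Section~\ref{sec:slices}). We find such polygons in a truncated product of
two pentagons, where the crossings can be read off from one small table
(Section~\ref{sec:example}). The same table yields $3$-connectivity
(Section~\ref{sec:connect}).

\section{The weak version of Perles' conjecture}

Haase and Ziegler refute even the weak version of the conjecture, which
refers only to $(d-1)$-connected subgraphs. We prove their result in this
form.

\begin{definition}
A \emph{false facet} of a simple $d$-polytope $P$ is an induced subgraph of
$G(P)$ that is $(d-1)$-regular, $(d-1)$-connected and non-separating, but is
not the graph of a facet of~$P$.
\end{definition}

\begin{thm}[{\rm Haase \& Ziegler \cite{HZ}}]\label{thm:main}
For every $d\ge4$ there is a simple $d$-polytope with a false facet.
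\end{thm}

As was noted in \cite{HZ}, products reduce this to the case $d=4$:

\begin{lemma}\label{lemma:prism}
If a simple $d$-polytope $P$ has a false facet $H$, then $P\times[0,1]$ has
one as well.
\end{lemma}

\begin{proof}
The set $V(H)\times\{0,1\}$ is not the vertex set of a facet. It induces a
$d$-regular graph $H'$, formed by two copies of $H$ and a perfect matching
between them. The complement of $H'$ arises in the same way from that of $H$,
so it is connected.

Now delete at most $d-1$ vertices from $H'$. If one copy of $H$ is untouched,
then every remaining vertex of the other copy is adjacent to it. Otherwise
each copy loses at most $d-2$ vertices and stays connected, and one of the at
least $d$ matching edges survives.
\end{proof}

\section{Slices}\label{sec:slices}

All our polytopes are obtained by one standard operation: we cut a simple
polytope by a hyperplane that contains no vertex, and keep one of the two
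parts. This part is again simple. It has one new vertex on each edge that was
cut, and one new edge in each $2$-face that was cut.

\begin{definition}
Let $Q$ be a simple $4$-polytope. A \emph{slice} of a facet $F$ is a polygon
$S=F\cap\{g=0\}$, where $g$ is an affine function that takes both signs
on~$F$ and vanishes at no vertex of~$F$. The vertices of $S$ lie in the
interiors of edges of $Q$, and we say that $S$ \emph{crosses} these edges.

For a family $\cS$ of pairwise disjoint slices, the graph $G(Q,\cS)$ is
obtained from $G(Q)$ by subdividing the edges at all crossing points and
adding the boundary cycles of the slices.
\end{definition}

By bending a facet slightly along a slice, we can turn the slice into a
$2$-face. This is the classical operation of facet splitting; see Barnette
\cite{B1,B2}. We include a proof of the version that we need.

\begin{lemma}\label{lemma:split}
$G(Q,\cS)$ is the graph of a simple $4$-polytope that has $|\cS|$ more facets
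than~$Q$.
\end{lemma}

\begin{proof}
We use induction on $|\cS|$. Choose $S=F\cap\{g=0\}$ in $\cS$, and an affine
function $f$ with $f\ge0$ on $Q$ and $F=Q\cap\{f=0\}$. For small $\eps>0$ put
\[
Q_\eps\ :=\ Q\cap\{f\ge\eps g\}.
\]
The function $f-\eps g$ is negative on the set $U$ of vertices of $F$ with
$g>0$, and positive at all other vertices of~$Q$. Every facet has a vertex
outside $U$, so $Q_\eps$ is a simple polytope with one more facet than~$Q$.

The edges of $F$ are cut at the vertices of~$S$. In addition, for each
$u\in U$ the unique edge at $u$ that leaves $F$ is cut, at a point $u_\eps$
which tends to $u$ for $\eps\to0$. The $2$-faces of $F$ are cut along the
edges of~$S$. In addition, for each edge $uw$ of $F$ with $u\in U$, the unique
$2$-face at $uw$ that leaves $F$ is cut. The new edge in it joins $u_\eps$ to
$w_\eps$ if $w\in U$, and to the vertex of $S$ on $uw$ otherwise. Thus
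$u_\eps\mapsto u$ identifies $G(Q_\eps)$ with $G(Q,\{S\})$. Under this
identification the facets of $Q_\eps$ correspond to the following
\emph{cells}: the two halves of $F$, and the other facets of~$Q$.

Every other slice $S'=F'\cap\{g'=0\}$ in $\cS$ misses $S$. Hence it lies in
one cell, and $g'$ is non-zero at all vertices of $G(Q,\{S\})$ in this cell.
For small $\eps$, the function $g'$ has the same signs at the vertices of the
corresponding facet of~$Q_\eps$. So it defines a slice $S'_\eps$ of that
facet, which crosses the same edges as $S'$, at points that tend to the
vertices of~$S'$. For small $\eps$ the slices $S'_\eps$ are therefore pairwise
disjoint, and their vertices keep their order along each edge and around each
slice. Thus $G(Q_\eps,\{S'_\eps:S'\ne S\})\cong G(Q,\cS)$, and induction
applies.
\end{proof}

\begin{prop}\label{prop:twice}
Let $\cS$ be a non-empty family of pairwise disjoint slices in $Q$ such that
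\begin{enumerate}
\item[(1)] every edge of $Q$ is crossed by exactly two slices or by none, and
\item[(2)] the uncrossed edges connect all the vertices of~$Q$.
\end{enumerate}
Then the vertices of the slices induce a $3$-regular, non-separating
subgraph $H$ of $G(Q,\cS)$.
\end{prop}

\begin{proof}
A vertex of $H$ has two neighbors on its slice, and two on the edge of $Q$
that contains it. By (1), exactly one of the latter two belongs to~$H$.
Deleting $H$ leaves the vertices of $Q$ and the uncrossed edges, which form a
connected graph by~(2).
\end{proof}

To achieve (1) and (2) we will \emph{truncate} edges. Let the edge $e=uw$ lie
in the facets $F_1,F_2,F_3$, and cut off $u$ and $w$ by a hyperplane very
close to~$e$. This adds one facet. It replaces $u$ and $w$ by two small
triangles, slightly shortens the six adjacent edges, and replaces $e$ by three
edges $e_{12},e_{13},e_{23}$ between the triangles, where
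$e_{ab}\subset F_a\cap F_b$.

The slices stay away from $u$ and $w$, so they remain slices and miss the two
triangles. A slice that did not cross $e$ is unchanged. A slice of $F_a$ that
did cross $e$ loses a small corner, and now crosses those two of the three
edges that lie in~$F_a$. In particular:
\begin{enumerate}
\item[(T1)] If $e$ was crossed by exactly three slices, one in each of
$F_1,F_2,F_3$, then each pair of them crosses one of
$e_{12},e_{13},e_{23}$, and each of these edges is crossed exactly twice.
\item[(T2)] If $e$ was crossed by exactly two slices, both in $F_1$, then
both cross $e_{12}$ and $e_{13}$, while $e_{23}$ is uncrossed.
\end{enumerate}

\section{A counterexample}\label{sec:example}

Let $\Pi$ be a regular pentagon with vertices $p_i$, $i\in\Z_5$, in cyclic
order. We start with the simple $4$-polytope $\Pi\times\Pi$, whose points we
write as $(x,y)$. Its ten facets are the prisms
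\[
X_i=[p_i,p_{i+1}]\times\Pi
\qquad\text{and}\qquad
Y_j=\Pi\times[p_j,p_{j+1}].
\]
Its graph is the $5\times5$ grid on a torus. We say that the vertex
$(p_i,p_j)$ lies in \emph{row} $j$ and has \emph{level} $i+j\in\Z_5$. If this
level is $s$, then the horizontal edge from $(p_i,p_j)$ to $(p_{i+1},p_j)$ has
\emph{type}~$h_s$, and the vertical edge from $(p_i,p_j)$ to $(p_i,p_{j+1})$
has \emph{type}~$v_s$. Let $z_j=(p_{-j},p_j)$ be the vertex of level $0$ in
row~$j$.
\medskip

\noindent{\em Step 1: Twenty slices.}
Let $t_i$ be the affine function on $\Pi$ with $t_i(p_i)=0$ and
$t_i(p_{i\pm1})=1$. It exceeds $1$ at the other two vertices. For each
$j\in\Z_5$ we take four slices (see Figure~\ref{fig:grid}):
\begin{align*}
A_j&:=Y_j\cap\{t_j(y)=\tfrac12\}, &
C_j&:=Y_j\cap\{t_{-j}(x)+t_j(y)=\tfrac14\},\\
B_j&:=X_{2-j}\cap\{t_j(y)=\tfrac14\}, &
D_j&:=Y_{j-1}\cap\{t_{-j}(x)+t_j(y)=\tfrac13\}.
\end{align*}
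\begin{itemize}
\item The pentagon $A_j$ crosses the five vertical edges between rows $j$ and
$j+1$.
\item The rectangle $B_j$ crosses the four vertical edges at the vertices of
levels $2$ and $3$ in row~$j$.
\item The triangles $C_j$ and $D_j$ cross the two horizontal edges at~$z_j$.
Moreover, $C_j$ crosses the vertical edge above $z_j$, and $D_j$ the one below.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.35]
\begin{scope}
\clip (-.5,-.4) rectangle (4.5,4.6);
\draw[gray!60] (-1,-1) grid (5,5);
\foreach \r in {-1,...,5}{
 \foreach \k in {-5,0,5,10}{
  \begin{scope}[shift={(\k-\r,\r)}]
   \draw[line width=2pt] (0,-1)--(0,1) (1,0)--(4,0);
   \draw[blue,thick] (0,.5)--(5,.5);
   \draw[red,thick] (2,-.25) rectangle (3,.25);
   \draw[green!50!black,thick] (-.25,0)--(0,.25)--(.25,0)
                               (-.333,0)--(0,-.333)--(.333,0);
  \end{scope}}}
\end{scope}
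\foreach \r in {0,...,4}{\node[left] at (-.55,\r) {\small row $\r$};}
\node[right,blue] at (4.5,2.5) {\small $A_2$};
\node[red] at (.5,2.375) {\scriptsize $B_2$};
\node[green!50!black] at (3.32,2.24) {\scriptsize $C_2$};
\node[green!50!black] at (3.38,1.74) {\scriptsize $D_2$};
\end{tikzpicture}
\caption{The graph of $\Pi\times\Pi$, with opposite sides identified, and a
schematic view of the slices. The bold edges form the cycle $K$ of Step~2.}
\label{fig:grid}
\end{figure}

These slices are pairwise disjoint. Indeed, the five corners
$T_i=\Pi\cap\{t_i\le\frac13\}$ are disjoint and contain no midpoint of an edge
of~$\Pi$. On $A_j$ the point $y$ is the midpoint of $[p_j,p_{j+1}]$, while on
$B_j$, $C_j$ and $D_j$ it lies in~$T_j$. So we need only compare $B_j$, $C_j$
and $D_j$ for the same~$j$. The last two lie in distinct parallel hyperplanes,
and on both of them $x$ lies in $T_{-j}$. On $B_j$ the point $x$ lies on the
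edge of $\Pi$ opposite to $p_{-j}$, which misses~$T_{-j}$.

The ten edges that start in row $j$ are crossed as follows.
\medskip

\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l@{\qquad}l@{\qquad}l}\hline
type & crossed by & \\ \hline
$h_1,\ h_2,\ h_3$ & no slice & \\
$h_0,\ h_4$ & $C_j,\ D_j$ & \\
$v_0$ & $A_j,\ C_j$ & both in $Y_j$\\
$v_1$ & $A_j,\ B_{j+1}$ & \\
$v_2$ & $A_j,\ B_j,\ B_{j+1}$ & in the three facets $Y_j,\ X_{2-j},\ X_{1-j}$\\
$v_3$ & $A_j,\ B_j$ & \\
$v_4$ & $A_j,\ D_{j+1}$ & both in $Y_j$\\ \hline
\end{tabular}
\end{center}
\medskip

\noindent{\em Step 2: Fifteen truncations.}
Truncate the edges of types $v_0$, $v_2$ and $v_4$, one after the other. Until
its turn comes, each of these edges is at most shortened; it stays in the same
three facets and keeps its crossings. Let $Q$ be the resulting polytope, and
$\cS$ the resulting family of slices, for which we keep the old names. By the
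table, (T1) applies to type $v_2$, and (T2) applies to types $v_0$ and~$v_4$.
All other edges were already crossed twice or not at all. Hence condition~(1)
holds.

For condition (2), consider the edges of types $h_1,h_2,h_3,v_4,v_0$ in
$\Pi\times\Pi$. The horizontal ones form a path $L_j$ through the four
vertices of row $j$ other than~$z_j$. The vertical ones join $z_j$ to the end
of $L_{j-1}$ and to the beginning of~$L_{j+1}$. Together they form a single
cycle through all the vertices,
\[
K:\qquad L_0,\ z_1,\ L_2,\ z_3,\ L_4,\ z_0,\ L_1,\ z_2,\ L_3,\ z_4 .
\]
So at the start, all vertices are connected by the uncrossed edges together
with the not yet truncated edges of types $v_0$ and~$v_4$. Each truncation
preserves this property: it replaces two vertices by uncrossed triangles, and
for types $v_0$ and $v_4$ it provides an uncrossed edge between these
triangles, by~(T2). After the last truncation, the property is
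condition~(2).
\medskip

\noindent{\em Step 3: Splitting the facets.}
Lemma~\ref{lemma:split} yields a simple $4$-polytope $P$ with graph $G(Q,\cS)$
and with $10+15+20=45$ facets. By Proposition~\ref{prop:twice}, the vertices of
the slices induce a $3$-regular, non-separating subgraph $H$ of~$G(P)$.

For each $j$, the types $h_0,h_4,v_1,v_3$ contribute one crossed edge of $Q$
each, the types $v_0,v_4$ two each, and the type $v_2$ three. So $Q$ has
$5\cdot11$ crossed edges, and $H$ has $110$ vertices. A facet of $P$ is a
simple $3$-polytope with at most $44$ two-dimensional faces, so by Euler's
formula it has at most $2\cdot44-4=84$ vertices. Thus $H$ is not the graph of
a facet.

\section{Connectivity}\label{sec:connect}

One property of a false facet remains to be checked.

\begin{prop}\label{prop:connect}
The graph $H$ is $3$-connected.
\end{prop}

\begin{proof}
The graph $H$ consists of the boundary cycles of the slices, together with one
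\emph{rung} on each crossed edge of $Q$, which joins the two slices that cross
it. Every vertex of $H$ lies on exactly one rung. By the table, (T1) and (T2),
each of the pairs
\[
D_jC_j\ \ (h_0,h_4),\quad
C_jA_j\ \ (v_0),\quad
A_jD_{j+1}\ \ (v_4),\quad
A_jB_j\ \ (v_2,v_3),\quad
A_jB_{j+1}\ \ (v_1,v_2)
\]
is joined by two rungs, which come from the types in parentheses. Let $R$ be
the graph on $\cS$ that has these pairs as its edges. It consists of the
$15$-cycle $D_0\,C_0\,A_0\,D_1\,C_1\,A_1\cdots A_4$ and of five further nodes
$B_j$, each adjacent to two nodes of this cycle. Hence $R$ stays connected if
we delete one node or one edge.

Now delete two vertices from~$H$. If they lie on different slices, then each
boundary cycle stays connected. At most two rungs disappear, so at most one
edge of $R$ loses both of its rungs, and the rest of $H$ is connected. If they
lie on the same slice $S$, then the other boundary cycles and the rungs
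between them are untouched. These form a connected graph, because $R-S$ is
connected, and every remaining vertex of $S$ is attached to this graph by its
rung.
\end{proof}

So $H$ is a false facet of $P$. Together with Lemma~\ref{lemma:prism}, this
proves Theorem~\ref{thm:main}.\hfill\qed

\section{Remarks}

Although the proof uses no topology, the choice of the example was guided by
the obstruction of Haase \& Ziegler \cite[Sect.~4]{HZ}: the dual of a
$4$-dimensional counterexample must contain a non-separating $2$-complex
without free edges. The cycle $K$ winds three times around one pentagon and
twice around the other, so it is a trefoil knot. The $25$ edges of
$\Pi\times\Pi$ outside $K$ are dual to the triangles of the familiar spine of
the trefoil complement \cite[Example~1.24]{Hatcher}, which takes the place of
Bing's house. The slices play the role of the partial vertex stars
in~\cite{HZ}. Truncations are dual to the stellar subdivisions used in
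\cite{HZ} and in \cite[Sect.~5]{D}, where one also finds a cyclic arrangement
of identical building blocks.

The polytope $P$ has $195$ vertices, so it is larger than Doolittle's, and we
do not reprove his additional result that a false facet can be planar. Can
Proposition~\ref{prop:twice} produce a planar false facet with an equally
short verification?

\newcommand\reference[3]{{\sc #1\ \it #2\ \rm#3}}

\begin{thebibliography}{9}
\itemsep=0pt

\bibitem{B1}
\reference{D. Barnette:}
{Generalized combinatorial cells and facet splitting,}
{{\sl Pacific J. Math.} {\bf 57} (1975), 33--45.}

\bibitem{B2}
\reference{D. Barnette:}
{A family of neighborly polytopes,}
{{\sl Israel J. Math.} {\bf 39} (1981), 127--140.}

\bibitem{BM}
\reference{R. Blind \& P. Mani-Levitska:}
{Puzzles and polytope isomorphisms,}
{{\sl Aequationes Math.} {\bf 34} (1987), 287--297.}

\bibitem{D}
\reference{J. Doolittle:}
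{A minimal counterexample to a strengthening of Perles' conjecture,}
{Preprint, 2018, arXiv:1809.00662.}

\bibitem{F}
\reference{E. J. Friedman:}
{Finding a simple polytope from its graph in polynomial time,}
{{\sl Discrete Comput.\ Geometry} {\bf 41} (2009), 249--256.}

\bibitem{HZ}
\reference{C. Haase \& G. M. Ziegler:}
{Examples and counterexamples for the Perles conjecture,}
{{\sl Discrete Comput.\ Geometry} {\bf 28} (2002), 29--44;
arXiv:math/0011170.}

\bibitem{Hatcher}
\reference{A. Hatcher:}
{Algebraic Topology,}
{Cambridge University Press 2002.}

\bibitem{K}
\reference{G. Kalai:}
{A simple way to tell a simple polytope from its graph,}
{{\sl J.~Combinatorial Theory, Ser.~A} {\bf 49} (1988), 381--383.}

\bibitem{Perles}
\reference{M. Perles:}
{Results and problems on reconstruction of polytopes,}
{Jerusalem 1970, unpublished; see \cite{HZ,K}.}

\end{thebibliography}
\end{document}
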